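\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp constants in Reilly's inequality for higher eigenvalues of the Laplacian on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
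\maketitle

\begin{abstract}
{\footnotesize
El Soufi, Harrell and Ilias asked for the best constant in the inequality $\lambda_k\le C_R(n,k)\|h\|_\infty^2$ between the $k$-th Laplace eigenvalue and the mean curvature of a closed $n$-dimensional Euclidean submanifold. We determine this constant exactly for a set of indices $k$ of density one when $n=2$, and of positive lower density in every dimension $n\ge3$. For these indices round spheres are the only extremals. There is no restriction on the topology, the volume or the codimension. For $n\ge3$ we also show that spheres fail to be extremal for another set of indices of positive lower density.

Consequences include the value of $C_R(n,k)$ for all $k$ up to an error $O(k^{1/n})$, and bounds for submanifolds of spheres and projective spaces.
}
\end{abstract}

\section{Introduction}

Reilly \cite{R} proved in 1977 that the first positive eigenvalue of the Laplacian on a closed $n$-dimensional Euclidean submanifold is at most $1/n$ times the mean of $|h|^2$, where $h$ is the mean curvature vector. Round spheres give equality. Building on \cite{HS,H}, El Soufi, Harrell and Ilias \cite{EHI} proved universal inequalities of Yang type in any codimension, and deduced that every eigenvalue satisfies
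\begin{equation}\label{CR}
\lambda_k\le C_R(n,k)\,\|h\|_\infty^2 .
\end{equation}
They posed the problem of finding the best constant, which is what $C_R(n,k)$ will denote here. The growth rate $k^{2/n}$ that they conjectured follows from the recursion of Cheng and Yang \cite{CY}; see Chen and Cheng \cite{CC}, and Kokarev \cite{K} for integral bounds. For the related universal inequalities on Euclidean domains some optimal constants have been found \cite{AB,HSZZ}. As far as we know, no value of $C_R(n,k)$ with $n\ge2$ and $k\ge3$ had been determined.

In this article we find infinitely many of these values in each dimension, and almost all of them for surfaces. Weyl's law and Almgren's lower bound for the volume \cite{Alm} suggest that the sphere should be extremal for large $k$. There are two obstacles. A bound on $h$ controls neither the topology nor the local geometry, so Weyl's law does not hold uniformly. Moreover, the suggestion is false for many $k$ when $n\ge3$, and the answer depends on the position of $k$ within a multiple eigenvalue of the sphere.

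The proof has three parts. In Section~\ref{few} we show that a submanifold with no more eigenvalues than the sphere below some high level is close to a sphere in the mean. This uses Allard's rectifiability and constancy arguments \cite{Al1,Al2}, together with a version of Almgren's theorem for measures in Hilbert space. We prove the latter by optimal transport, a method applied to submanifolds in \cite{Ca,BE}; Gaussian weights were used to remove the dependence on the codimension in \cite{Br}. In Section~\ref{near} we use the remainder in the Harrell--Stubbe trace identity to exclude extra low eigenvalues, and thereby reduce the problem to a linear perturbation of the round metric. (That almost extremal hypersurfaces nearly contain the spectrum of the sphere was shown by Aubry and Grosjean \cite{AG}.) In Section~\ref{clusters} we treat the perturbation by Weinstein's averaging method \cite{We}.

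Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $x:M\to\R^m$ be an isometric immersion. Its mean curvature vector $h=\Delta x$ is the trace of the second fundamental form. As in \cite{EHI}, we write
$$Spec(-\Delta)=\{0=\lambda_1<\lambda_2\le\lambda_3\le\cdots\},$$
and we set $\cN(z)=\#\{i:\lambda_i<z\}$. We denote by $\mu$ the volume of $M$ normalized to have mass one, and by $P$ the orthogonal projection onto the tangent space.

On the unit sphere $(\Sn,g_0)$, with normalized volume $\sigma$, the space $\cH_\ell$ of harmonics of degree $\ell$ has eigenvalue $z_\ell=\ell(\ell+n-1)$ and dimension $m_\ell$. We put $\cP_\ell=\cH_0\oplus\dots\oplus\cH_\ell$ and $N_\ell=\dim\cP_\ell$. The Weyl constant is $W_n=\omega_n/(2\pi)^n$, where $\omega_n$ is the volume of the unit ball of $\R^n$. Constants never depend on $m$.

\section{Submanifolds of $\R^m$}

Define
$$b_n=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2+1)},\qquad \theta_2=1,\qquad \theta_n=b_n\Big(1-\frac{n^2}{2(n+2)^2}\Big)\quad(n\ge3).$$
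For instance, $\theta_3=0.348\ldots$

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(I)] For every $0<\theta<\theta_n$ there is $\ell_0=\ell_0(n,\theta)$ with the following property. If $\ell\ge\ell_0$ and $N_{\ell-1}<k\le N_{\ell-1}+\theta m_\ell$, then for every $M$, every $m$ and every isometric immersion $x:M\to\R^m$,
$$\lambda_k\le\frac{\ell(\ell+n-1)}{n^2}\,\|h\|_\infty^2 .$$
Equality holds if and only if $x$ embeds $M$ as a round sphere. In particular $C_R(n,k)=\lambda_k(\Sn)/n^2$ for these $k$.
\item[(II)] If $n\ge3$, there is $\theta_n'>0$ such that $C_R(n,k)>\lambda_k(\Sn)/n^2$ whenever $\ell$ is large and $N_\ell-\theta_n'm_\ell<k\le N_\ell$.
\end{enumerate}
\end{theorem}

Since $N_\ell=2\ell^n/n!+O(\ell^{n-1})$, with $N_\ell=(\ell+1)^2$ for $n=2$, and since $C_R(n,k)$ is nondecreasing in $k$, we obtain:

\begin{corollary}
For all $k$ outside a set of density zero,
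$$C_R(2,k)=\tfrac14\lceil\sqrt k\,\rceil\big(\lceil\sqrt k\,\rceil-1\big).$$
\end{corollary}

\begin{corollary}
If $\ell$ is large and $N_{\ell-1}<k\le N_\ell$, then $z_\ell\le n^2C_R(n,k)\le z_{\ell+1}$. Hence
$$C_R(n,k)=\frac1{n^2}\Big(\frac{n!\,k}2\Big)^{2/n}+O(k^{1/n}).$$
\end{corollary}

\begin{remark}
Our proof gives no explicit $\ell_0$, and it leaves open the exact value of $C_R(n,k)$ for the remaining indices. Exceptions occur for surfaces as well: the product of two circles of squared radii $5/4$ and $5/16$ has $|h|=2$ and $\lambda_4=16/5>\lambda_4(\mathbb S^2)$.
\end{remark}

Theorem~\ref{main} is proved in Section~\ref{end}. Until then we rescale so that $\|h\|_\infty=n$ and write $h=-n\nu$. Thus $\nu$ is normal and $|\nu|\le1$. Two lemmas will be used repeatedly. The first is the inequality of \cite{EHI}, written for Riesz means as in \cite{HH}, with the remainder of \cite{HS} retained. Let $u_i$ be orthonormal eigenfunctions, let $B=[-\Delta,x]=n\nu-2\nabla$, and set
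$$\Phi(s)=\frac{\sum_i(s-\lambda_i)_+^2}{(s+n^2/4)^{2+n/2}},\qquad
S(s)=\sum_{\lambda_i<s<\lambda_j}\frac{(s-\lambda_i)(\lambda_j-s)}{\lambda_j-\lambda_i}\,|\langle Bu_i,u_j\rangle|^2 .$$

\begin{lemma}\label{trace}
For $s\ge0$ we have $2(s+n^2/4)^{3+n/2}\,\Phi'(s)\ge S(s)\ge0$, and the first inequality is an equality on $\Sn$. Consequently
\begin{equation}\label{growth}
\cN(s)\le C(s/z)^{n/2}\cN(z),\qquad 1\le s\le z .
\end{equation}
The same holds for the Dirichlet problem on any open subset of $M$.
\end{lemma}

\begin{proof}
Put $x_{ij}=\langle xu_i,u_j\rangle$, so that $\langle Bu_i,u_j\rangle=(\lambda_j-\lambda_i)x_{ij}$. As in \cite{EHI},
$$\sum_j(\lambda_j-\lambda_i)|x_{ij}|^2=n,\qquad \sum_j(\lambda_j-\lambda_i)^2|x_{ij}|^2=4\lambda_i+n^2\|\nu u_i\|^2 .$$
Therefore
$$\sum_i(s-\lambda_i)_+\big(4\lambda_i+n^2-n(s-\lambda_i)\big)\ge\sum_{i,j}(s-\lambda_i)_+(\lambda_j-s)(\lambda_j-\lambda_i)|x_{ij}|^2,$$
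with equality if $|\nu|=1$. The left side is $2(s+n^2/4)^{3+n/2}\Phi'(s)$. On the right the terms with $\lambda_j<s$ cancel in pairs, leaving $S(s)$. Finally, \eqref{growth} is trivial if $2s>z$, and otherwise follows from $\Phi(2s)\le\Phi(z)$.
\end{proof}

The second lemma is a quantitative form of the constancy lemma of \cite{Al2}. For a signed measure $\tau$ on $\Sn$ or on a flat torus, let $\|\tau\|$ be its total variation and put
$$[\tau]=\sup\Big\{\int(u-\Delta u)\,d\tau:\ \|u\|_{C^2}\le1\Big\}.$$
Suppose that $|\int(\Delta+a)u\,d\tau|\le\delta\|u\|_{C^2}$ for a fixed number $a$ and all $u$, and that the component of $\tau$ in $\ker(\Delta+a)$ is $O(\delta)$. Inverting $\Delta+a$ off its kernel then gives $[\tau]=O(\delta)$.

\begin{lemma}\label{const}
Suppose that $[\tau]\le\delta\le1/2$.
\begin{enumerate}
\item[(a)] If $\tau\ge-F$ with $\|F\|_{L^p}\le A$ and $p>1$, then $\|\tau\|\le C_{A,p}\,\delta\log(1/\delta)$.
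\item[(b)] On $\Sn$, for $L\ge2$, there is a measure of total variation at most $C\delta\log L$ that agrees with $\tau$ on $\cP_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Hahn--Banach theorem, $\int(u-\Delta u)\,d\tau$ is the integral of $(u,\nabla u,\nabla^2u)$ against a measure of mass $O(\delta)$. So $\tau$ is the image of that measure under a pseudodifferential operator of order zero commuting with isometries. After mollifying over the isometry group, we may assume that both are smooth. The weak $(1,1)$ estimate shows that $\{|\tau|>t\}$ has measure at most $C\delta/t$. Hence
$$\int\tau_-\le C\int_0^\infty\min(1,\delta/t,A^p/t^p)\,dt\le C\delta\log(1/\delta).$$
It remains to note that $|\int\tau|\le\delta$.

(b) The kernel of $\nabla^2(1-\Delta)^{-1}$ is a Calder\'on--Zygmund kernel, so $\|(1-\Delta)^{-1}v\|_{C^2}\le C(\|v\|_\infty\log L+\|\nabla v\|_\infty/L)$. For $v\in\cP_L$, Bernstein's inequality now gives $|\int v\,d\tau|\le C\delta\log L\,\|v\|_\infty$. Apply the Hahn--Banach theorem.
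\end{proof}

\section{Submanifolds with few eigenvalues}\label{few}

\begin{proposition}\label{compact}
Let $M_j$ be a sequence of submanifolds normalized as above. Suppose that $s_j\to\infty$ and
\begin{equation}\label{fewhyp}
\cN_j(s_j)\le(1+o(1))\,W_n|\Sn|\,s_j^{n/2}.
\end{equation}
Then, along a subsequence, the ambient spaces can be placed isometrically in a Hilbert space so that the image of $\mu_j$ converges weakly to the uniform probability measure on a unit $n$-sphere $\Sigma$, and $\int{\rm dist}(x,\Sigma)^2d\mu_j\to0$.
\end{proposition}

The proof occupies this section. We write $\mu_j$ also for its image under $x$. Let $\HH$ be a Hilbert space with orthonormal basis $(e_i)_{i\ge1}$, and let $Q_N$ be the projection orthogonal to $e_1,\dots,e_N$.

\begin{lemma}\label{limit}
Along a subsequence, after suitable isometric inclusions in $\HH$, the $\mu_j$ converge to a nonzero finite measure $\mu$, when tested against bounded continuous functions of bounded support. Moreover:
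\begin{enumerate}
\item[(a)] The density $\Theta(y)=\lim_{r\to0}\mu(B_r(y))/(\omega_nr^n)$ exists, is bounded, and is positive $\mu$-a.e.
\item[(b)] At $\mu$-a.e. $y$ the blow-ups of $\mu$ converge to $\Theta(y)$ times Lebesgue measure on an $n$-plane $V(y)$, whose projection we call $P(y)$. The measure $\mu$ is carried by countably many Lipschitz images of subsets of $\R^n$.
\item[(c)] $\int f|P_j-P'|^2d\mu_j\to\int f|P-P'|^2d\mu$ for every test function $f$ and every bounded continuous field $P'$ of Hilbert--Schmidt operators. Also $\int\tr(Q_NP)\,d\mu\le CN^{-2/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{growth}, $\cN_j(s)\le Cs^{n/2}$ for $1\le s\le s_j$. Fix $r\le1\le L$, and let $\Pi$ be the spectral projection of $M_j$ on $[0,L/r^2)$. If $\zeta$ is a centered Gaussian vector with covariance $r^{-2}I$, then $\E\|\nabla e^{i\zeta\cdot x}\|^2=n/r^2$. Hence $\E\|(1-\Pi)e^{i\zeta\cdot x}\|^2\le n/L$. For $0\le f\le1$, the mean of $\langle\Pi e^{i\zeta\cdot x},fe^{i\zeta\cdot x}\rangle$ is the integral of the kernel of $\Pi$ against $f(x)e^{-|x-x'|^2/2r^2}$. The Cauchy--Schwarz inequality gives, for large $j$,
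\begin{equation}\label{small}
\int f\,d\mu_j\le\sqrt{n/L}+CL^{n/4}\Big(r^{-n}\iint f(x)e^{-|x-x'|^2/r^2}d\mu_j\,d\mu_j\Big)^{1/2}.
\end{equation}
Taking $f=1$ and $r=1$, we can choose the origin so that $\int e^{-|x|^2}d\mu_j\ge c>0$.

Expand $x=\sum a_iu_i$, and choose the inclusion so that $a_i\in{\rm span}(e_1,\dots,e_i)$. Since $\|\Delta x\|\le n$,
$$\int|Q_Nx|^2d\mu_j\le n^2/\lambda_{N+1}^2,\qquad\int\tr(Q_NP_j)\,d\mu_j\le n^2/\lambda_{N+1}.$$
Here $\liminf_j\lambda_{N+1}\ge cN^{2/n}$ for large $N$. So the $\mu_j$ are tight on bounded sets, and we may assume that $\mu_j\to\mu\ne0$. We may also assume that $P_j\mu_j\to T\mu$ entry by entry, where $0\le T\le I$ and $\tr T\le n$.

The monotonicity formula \cite[\S17]{S} is independent of the codimension and passes to the limit. It shows that $e^{nr}r^{-n}\mu(B_r(y))$ is nondecreasing, and that
\begin{equation}\label{mono}
\int_{B_1(y)}\frac{\langle(I-T(x))(x-y),x-y\rangle}{|x-y|^{n+2}}\,d\mu(x)<\infty .
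\end{equation}
In particular $\mu(B_r(y))\le Cr^n$, and $\Theta$ exists and is bounded. Letting $j\to\infty$ and then $r\to0$ in \eqref{small} gives
$$\int f\,d\mu\le\sqrt{n/L}+CL^{n/4}\Big(\int f\Theta\,d\mu\Big)^{1/2}.$$
By approximation this holds for the indicator of $\{\Theta=0\}$, and (a) follows. Thus $\mu$ is asymptotically doubling almost everywhere, so the Vitali and Lebesgue theorems hold for it \cite[2.8.17, 2.9.9]{F}.

Let $y$ be a Lebesgue point of $T$ with $\Theta(y)>0$, and let $V=\ker(I-T(y))$. As $T(y)$ is compact, \eqref{mono} implies
$$\int_{B_r(y)}{\rm dist}(x-y,V)^2d\mu=o(r^{n+2}).$$
If $\dim V<n$, a covering by balls of radius $\eta r$ would give $\Theta(y)\le C\eta$ for every $\eta>0$. Hence $\dim V=n$, and $T(y)$ is the projection onto $V$. The first variation formula gives $|\int\nabla f\cdot Te\,d\mu|\le n\int|f|\,d\mu$ for unit vectors $e$. It follows that every blow-up at $y$ is carried by $V$ and is invariant under its translations, which identifies the blow-up.

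By Egorov's theorem, $\mu$ is carried by countably many sets on which this convergence is uniform, $\Theta$ is bounded below, and $V$ is nearly constant. Such a set is locally a Lipschitz graph, as in \cite[\S11]{S}. This proves (b). Part (c) follows from the above and $|P_j|^2=|P|^2=n$.
\end{proof}

\begin{lemma}\label{weyl}
Let $v<\int\Theta^{-1}d\mu$. For large $j$ there is a space of functions on $M_j$ of dimension at least $W_nv\,s_j^{n/2}$, supported where ${\rm dist}(x,{\rm supp}\,\mu)<1$, on which the Rayleigh quotient is less than $s_j$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and a radial cutoff $\chi$, supported in $B_1$ and equal to $1$ on $B_{1-\eta}$. Fix also a finite disjoint union $Q$ of open cubes in $B_{1-\eta}\subset\R^n$, of volume at least $(1-2\eta)^n\omega_n$.

Let $y$ be a Lebesgue point as in the preceding proof. Rescale $B_r(y)$ to $B_1$, and let $\mu'$ be the rescaled measure $\mu_j/(\Theta(y)r^n)$. Let $\pi$ be the projection onto $V(y)\cong\R^n$, and put $\rho=\pi_*(\chi^2\mu')$. In this proof $o(1)$ refers to $j\to\infty$ followed by $r\to0$. For a function $u$ on $V(y)$, the divergence theorem gives
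$$\int\Big(\chi^2\tr(P_j\nabla^2u)+r\chi^2h\cdot\nabla u+P_j\nabla\chi^2\cdot\nabla u\Big)d\mu'=0,$$
where the derivatives are ambient ones. By Lemma~\ref{limit}(c), replacing $P_j$ by $P(y)$ costs $o(1)\|u\|_{C^2}$. The last term then tends to $-\int_{\R^n}\chi^2\Delta u$, uniformly for $\|u\|_{C^2}\le1$. On a torus containing $B_1$ we thus have $[\rho-\chi^2]=o(1)$, and Lemma~\ref{const}(a) gives $\|\rho-\chi^2\|=o(1)$.

Put $Z=r^2s_j$. Let $f$ range over the span of the Dirichlet eigenfunctions of $Q$ with eigenvalue at most $(1-\eta)Z$. Then $F=\chi\cdot f\circ\pi$ satisfies
\begin{align*}
\int(|\nabla F|^2-ZF^2)\,d\mu'\le-\frac\eta2Z\|f\|^2&+\int(2|\nabla f|^2+Zf^2)\,d|\rho-\chi^2|\\
&+C_\eta\int_{B_1}(f\circ\pi)^2d\mu' .
\end{align*}
The normalized eigenfunctions are products of sines, so the last two terms define a nonnegative form of trace $o(1)Z^{1+n/2}$. Hence the left side is negative on a subspace of dimension $(W_n|Q|(1-\eta)^{n/2}-o(1))Z^{n/2}$.

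At a.e. $y$ and for all small $r$, the ball $B_r(y)$ therefore supports $(1-C\eta)W_n\omega_nr^ns_j^{n/2}$ such functions once $j$ is large. Given $K$, the Vitali and Lebesgue theorems provide finitely many disjoint balls of this kind with $\sum\omega_nr^n\ge(1-\eta)\int\min(\Theta^{-1},K)\,d\mu$. Take $K$ large and $\eta$ small.
\end{proof}

In the next two lemmas we divide $\mu$ and $\Theta$ by the mass of $\mu$. This does not change $\int\Theta^{-1}d\mu$.

\begin{lemma}\label{pairs}
For a sequence of times $t\to0$ there are random pairs $(X,Y_t)$, with symmetric law and marginals $\mu$, such that $D_t=Y_t-X$ and $\nu_t(X)=-\E[D_t|X]/(nt)$ satisfy $|\nu_t|\le1$ and $\E|D_t|^4\le Ct^2$. Moreover, almost surely,
$$\E[D_t\otimes D_t|X]/(2t)\to P(X),\qquad\E[|D_t|^4|X]/t\to0,\qquad P(X)\nu_t(X)\to0 .$$
\end{lemma}

\begin{proof}
Let $\omega_s$ be the stationary diffusion on $M_j$ generated by $\Delta$; it is reversible. The increment $x(\omega_t)-x(\omega_0)$ is $-n\int_0^t\nu(\omega_s)ds$ plus a martingale with covariation $2\int_0^tP_j(\omega_s)ds$. This gives the first two bounds on $M_j$. It also shows that the conditional second moment of the increment, divided by $2t$, equals
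$$\frac1t\int_0^t\E[P_j(\omega_s)|\omega_0]\,ds+O(\sqrt t).$$

Choose a bounded Lipschitz field $P'$ within $\eta$ of $P$ in $L^2(\mu)$. For a test function $0\le f\le1$ and $s\le t$, Lemma~\ref{limit}(c) gives
$$\limsup_j\E\big[f(x(\omega_0))\,|P_j(\omega_s)-P'(x(\omega_0))|\big]\le C\eta+C_\eta\sqrt t .$$
Let $(X,Y_t)$ be a subsequential limit of $(x(\omega_0),x(\omega_t))$, normalized like $\mu$. The estimates pass to the limit when tested against bounded continuous functions of $X$. Since $P_j\nu=0$, the three convergences hold in $L^1$, and hence almost surely along a subsequence.
\end{proof}

The next lemma is the version of Almgren's theorem that we need.

\begin{lemma}\label{almgren}
If $\int\Theta^{-1}d\mu\le|\Sn|$, then $\mu$ is the uniform measure on a unit $n$-sphere.
\end{lemma}

\begin{proof}
Let $\nu$ now denote a weak $L^2(\mu)$ limit of the $\nu_t$. Then $|\nu|\le1$ and $P\nu=0$.

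\medskip\noindent\underline{Choice of projections}. Let $N(x)$ be the least $N$ with $\tr(Q_NP(x))\le1/2$. By Lemma~\ref{limit}(c), $\log N(x)$ is integrable. Define $\pi_0:\HH\to\R^n$ by $\pi_0e_i=g_i/i$, where the $g_i$ are independent standard Gaussian vectors. This map is almost surely bounded. Its Jacobian on $V(x)$ is the absolute determinant of a standard Gaussian matrix, times a number between $(2N(x)^2)^{-n/2}$ and $1$. We can therefore fix $\pi_0$ so that the logarithm of this Jacobian is $\mu$-integrable.

Let $\pi$ run through the orthogonal projections onto an increasing sequence of finite-dimensional spaces $E$, containing the range of $\pi_0^*$ and with dense union. Let $j(x)\le1$ be the squared Jacobian of $\pi$ on $V(x)$, and let $e(x)$ be the length of the projection of $\nu(x)$ onto $\pi V(x)$. By dominated convergence,
\begin{equation}\label{proj}
\E\log j(X)\to0,\qquad\E\,e(X)^2\to0 .
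\end{equation}

\noindent\underline{Transport}. Let $\zeta$ be a standard Gaussian vector in $E$. By McCann's theorem \cite{Mc} there is a convex function $\Psi:E\to\R$ such that $\nabla\Psi(\zeta)$ has the law of $\pi X$. Couple the variables so that $\nabla\Psi(\zeta)=\pi X$, with $\zeta$ and $Y_t$ independent given $X$, and with $\zeta$ and $X$ independent given $\pi X$. If $\Psi^*$ is the Legendre transform, then
$$b_t:=\Psi^*(\pi Y_t)-\Psi^*(\pi X)-\zeta\cdot D_t\ge0 .$$
The difference $\Psi^*(\pi Y_t)-\Psi^*(\pi X)$ has a symmetric law and an integrable lower bound, so it is integrable with mean zero. Thus
$$\E[b_t|X,\zeta]/(nt)=a_t(X)+\zeta\cdot\nu_t(X),\qquad\E a_t=0,\qquad a_t\ge-\E\big[|\zeta|\,\big|X\big].$$

Let $A$ be the Alexandrov Hessian of $\Psi$ at $\zeta$. Test the definition of $\Psi^*(\pi Y_t)$ at $\zeta+(A+\eta)^{-1}\pi D_t$. This gives $b_t\ge\frac12\langle(A+\eta)^{-1}\pi D_t,\pi D_t\rangle$ when $|D_t|$ is small in terms of $\zeta$ and $\eta>0$. By Mazur's lemma, convex combinations of tails of $(\nu_t)$ converge a.e. to $\nu$. Let $a$ be the lower limit of the same combinations of the $a_t$. Lemma~\ref{pairs} and Fatou's lemma give
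\begin{equation}\label{hess}
\lim_{\eta\to0}\frac1n\tr\big((A+\eta)^{-1}\pi P(X)\pi\big)\le a(X)+\zeta\cdot\nu(X),\qquad\E a\le0 .
\end{equation}

In particular the range of $A$ contains $\pi V(X)$. Up to a null set, $\nabla\Psi$ is Lipschitz on countably many pieces and takes values in a countably $n$-rectifiable set. So $A$ has rank $n$ and range $\pi V(X)$. As $\Psi$ is affine on any segment joining two points with the same gradient, the fiber of $\nabla\Psi$ over $\pi X$ lies in a plane $\zeta_0+(\pi V(X))^\perp$, with $\zeta_0=\zeta_0(X)\in\pi V(X)$.

By the coarea formula \cite[3.2.22]{F}, the conditional law $p_X$ of $\zeta$ has density $G/(\Theta_\pi\det_nA)$ on the fiber. Here $G$ is the Gaussian density, $\det_nA$ is the product of the nonzero eigenvalues, and $\Theta_\pi\ge\Theta(X)$ is the density of $\pi_*\mu$ at $\pi X$. By \eqref{hess} and the arithmetic--geometric mean inequality,
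$$1/{\det}_nA\le(a+\zeta\cdot\nu)_+^n/j .$$
Let $q_X$ be the probability measure on this plane proportional to $(a+\zeta\cdot\nu)_+^nG$. We have shown that $p_X\le\exp(\delta)\,q_X$, where
$$\exp(\delta)=\frac{(2\pi)^{-n/2}\exp(-|\zeta_0|^2/2)\,F(a',r)}{\Theta j}\ge1 .$$
In this formula $a'=a+\zeta_0\cdot\nu$, the number $r\le1$ is the length of the component of $\nu$ parallel to the plane, and $F(a,r)=\E(a+rg)_+^n$ for a standard real Gaussian $g$.

We have $(2\pi)^{-n/2}F(0,1)=1/|\Sn|$, and $F(a,r)\le F(a,1)$ by convexity. The function $\log F(\cdot,1)$ is concave by Pr\'ekopa's theorem. It is also analytic and not affine. Hence
$$\log F(a,1)=\log F(0,1)+ca-\beta(a),$$
with $c>0$ and with $\beta\ge0$ convex and vanishing only at $0$. Using $c\,\zeta_0\cdot\nu\le c^2e^2+|\zeta_0|^2/4$, we obtain
\begin{equation}\label{deficit}
\delta+\beta(a')+\log\frac{F(a',1)}{F(a',r)}+\frac{|\zeta_0|^2}4\le-\log(|\Sn|\Theta)+ca+c^2e^2-\log j .
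\end{equation}
All the terms on the left are nonnegative. By Jensen's inequality, \eqref{proj} and \eqref{hess}, the mean of the right side is at most $o(1)$. Along a subsequence, therefore, $\delta,a',\zeta_0\to0$ and $r\to1$ almost everywhere. In particular $|\nu|=1$.

\medskip\noindent\underline{Rigidity}. For a.e. pair $x,x'$, independent vectors $\zeta,\zeta'$ with laws $p_x,p_{x'}$ satisfy $(\zeta-\zeta')\cdot(x-x')\ge0$, by convexity of $\Psi$. Since $\|p_x-q_x\|\to0$, both $\zeta\cdot(x-x')$ and $\zeta'\cdot(x-x')$ converge in law. The first limit has an independent Gaussian summand, whose standard deviation is the distance from $x-x'$ to $V(x)\oplus\R\nu(x)$. That distance must vanish. So $\mu$ is carried by an affine $(n+1)$-plane.

Translate this plane to the origin and repeat the argument with it as $E$. Now $j=1$ and $e=0$, so the left side of \eqref{deficit} vanishes and every inequality used is an equality. It follows that $\zeta=|\zeta|\nu(X)$, that $\nabla\Psi$ is constant on almost every ray, and that $A=\nabla^2|\zeta|$ almost everywhere. The singular part of the Hessian of $\Psi$ is nonnegative. So, after adding a constant, $\Psi-|\zeta|$ is convex and homogeneous of degree one, and $X$ is bounded. The mean of $\Psi-|\zeta|$ on the unit sphere is
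$$\E\,\nu(X)\cdot X-1=\lim\E\,\nu_t(X)\cdot X-1=\lim\frac{\E|D_t|^2}{2nt}-1=0 .$$
Hence $\Psi-|\zeta|$ is linear, and $X=\zeta/|\zeta|$ up to a translation.
\end{proof}

\begin{proofof}{Proposition~\ref{compact}}
By \eqref{fewhyp} and Lemma~\ref{weyl}, $\int\Theta^{-1}d\mu\le|\Sn|$. So $\mu$ is a multiple of the uniform measure on a unit sphere $\Sigma$, and $\int\Theta^{-1}d\mu=|\Sn|$. Put $d={\rm dist}(x,\Sigma)$. The functions of Lemma~\ref{weyl}, supported in $\{d<1\}$, account for the right side of \eqref{fewhyp} up to $o(s_j^{n/2})$. For large $j$ the first Dirichlet eigenvalue of $\{d>1\}$ therefore exceeds $1$, since otherwise \eqref{growth} would supply $cs_j^{n/2}$ more functions. Testing with $\min((d-1)_+,1)$ gives $\mu_j(d\ge2)\le\mu_j(1<d<2)\to0$. Testing with $(d-1)_+$ then gives $\int(d-1)_+^2d\mu_j\to0$. The proposition follows.
\end{proofof}

\section{Submanifolds close to a sphere}\label{near}

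Fix $1<p<n/(n-1)$. For a pair $c=(\rho,\sk)$, consisting of a function and a symmetric $2$-tensor on $\Sn$, set
$$\mathcal A_c(f)=\int\big(\rho\,(|\nabla f|^2-z_\ell f^2)-\sk(\nabla f,\nabla f)\big)\,d\sigma .$$

\begin{proposition}\label{linear}
Suppose that the $M_j$ are not round spheres, that $\ell=\ell_j\to\infty$, and that $\cN_j(z_\ell)\le N_\ell$. Along a subsequence there are numbers $0<\eps_j\to0$, linear maps $J:C^\infty(\Sn)\to C^\infty(M_j)$, pairs $c_j$ converging in $L^p$ to $c_\infty=(\rho_\infty,\sk_\infty)$, and positive measures $\tau_j$, such that for $f\in\cP_{2\ell}$
\begin{equation}\label{form}
\begin{split}
\int\big(|\nabla Jf|^2-z_\ell(Jf)^2\big)d\mu_j\le{}&\int(|\nabla f|^2-z_\ell f^2)\,d\sigma+\eps_j\mathcal A_{c_j}(f)\\
&+\int(|\nabla f|^2+z_\ell f^2)\,d\tau_j ,
\end{split}
\end{equation}
and $\|\tau_j\|\le\eps_j(\eps_j+1/\ell)^\alpha$ for some $\alpha>0$. Moreover,
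$$\sk_\infty=(2\phi_\infty-|w_\infty|^2)\,g_0+dw_\infty\cdot dw_\infty,$$
where $\psi_\infty=(\Delta+n)\phi_\infty$ is a positive measure of mass $n/2$, the map $w_\infty\in H^2(\Sn;\HH)$ has mean zero, and
\begin{equation}\label{wbounds}
\|w_\infty\|_{L^2}\le\frac n{n+2},\qquad\psi_\infty\ge\frac1{2n}|(\Delta+n)w_\infty|^2\,\sigma .
\end{equation}
\end{proposition}

We drop the index $j$. Translate so that $\int x\,d\mu=0$. Write $x=(y,w)$, where $y\in\R^{n+1}$ is the component along the $n+1$ leading eigenvectors of $\int x\otimes x\,d\mu$. Then $\int y\otimes w\,d\mu=0$. Put
$$\phi=\tfrac12(|x|^2-1),\qquad\eps=2\int\phi\,d\mu,\qquad\bar\eps=\eps+\|w\|^2,\qquad\kappa=\bar\eps+1/\ell .$$
The bound on $h$ enters through the identities
\begin{equation}\label{psi}
\psi:=(\Delta+n)\phi=\tfrac n2\big(|x-\nu|^2+1-|\nu|^2\big)\ge0,\qquad(\Delta+n)x=n(x-\nu).
\end{equation}
In particular $\int\psi\,d\mu=n\eps/2\ge0$. Proposition~\ref{compact} gives $\kappa\to0$. Also $\bar\eps>0$: otherwise $x$ would be a Riemannian covering of $\Sn$, and hence an isometry.

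Let $e=\psi+|w|^2+|\nabla w|^2$. By \eqref{psi}, $\int e\,d\mu\le C\bar\eps$. Let $\chi$ be a cutoff function of $|y|$, supported in $(1/2,2)$ and equal to $1$ near $1$. Put $\xi=y/|y|$, and let $P_\xi$ be the projection onto $T_\xi\Sn$. We have $|Px|\le|x-\nu|$ and $|P-P_\xi|^2=2|P\xi|^2+2|\nabla w|^2$. Hence $||y|-1|\le C\sqrt e$ everywhere, and on the support of $\chi$
$$|\nu-\xi|+|P-P_\xi|\le C\sqrt e .$$
Define $Jf=\chi\,f\circ\xi$ and $J_2f=\chi^2f\circ\xi$. A subscript $0$ on $B$, $S$, $\Phi$ or $\cN$ refers to $\Sn$. Since $\Delta F=\tr(P\nabla^2F)-n\nu\cdot\nabla F$ for an ambient function $F$,
\begin{equation}\label{quasi}
|\Delta Jf-J\Delta f|+|BJf-JB_0f|\le C\sqrt e\,\big(|f|+|\nabla f|+|\nabla^2f|\big)\circ\xi .
\end{equation}
The same holds for $J_2$. Let $\rho=\xi_*(\chi^2\mu)$. Integrating $\Delta J_2f$ gives $[\rho-\sigma]\le C\sqrt\kappa$, so by Lemma~\ref{const}(a)
\begin{equation}\label{rho}
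\|\rho-\sigma\|\le C\kappa^{1/3}.
\end{equation}

Let $\Pi_a$ be the spectral projection of $M$ on $[z_a-\kappa^{1/4},z_a+\kappa^{1/4}]$. The next lemma says that $M$ has no low eigenfunctions other than those coming from the sphere.

\begin{lemma}\label{gap}
Let $\beta>0$ be small enough, and put $d=\lfloor\kappa^{-\beta}\rfloor$. For large $j$, the ranges of $\Pi_0,\dots,\Pi_d$ together contain all eigenfunctions with eigenvalue at most $z_d+1$. For $a\le d$, the map $\Pi_aJ$ is a bijection from $\cH_a$ onto the range of $\Pi_a$. For unit vectors $Y\in\cH_a$,
$$\big|\|JY\|-1\big|+\|JY-\Pi_aJY\|_{H^1}\le\kappa^{1/5}.$$
\end{lemma}

\begin{proof}
Write $z=z_\ell$ and $\eta=\kappa^{1/3}$, and let $0\le s\le z$. Let $\Pi$ be the spectral projection of $M$ on $[s,z)$. Restrict $J$ to the sum of those $\cH_a$ with $s+\eta z\le z_a\le z-\eta z$. By the addition theorem and \eqref{quasi}, the squared Hilbert--Schmidt norm of $(1-\Pi)J$ is at most $C\kappa\eta^{-2}z^{n/2}$. By \eqref{rho}, the trace norm of $J^*J-I$ is at most $C\eta z^{n/2}$. So $J^*\Pi J-I$ has trace norm at most $C\eta z^{n/2}$, and comparing ranks gives
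$$\cN(z)-\cN(s)\ge\cN_0(z)-\cN_0(s)-C\eta z^{n/2}.$$
As $\cN(z)\le N_\ell$, it follows that $\cN(s)\le\cN_0(s)+C\eta z^{n/2}$. Integrating twice gives $\Phi(z)\le\Phi_0(z)+C\eta$. Now $\Phi$ is nondecreasing, and $\Phi_0(s)=\Phi_0(\infty)+O(s^{-1/2})$. Therefore
\begin{equation}\label{excess}
\Phi(K)-\Phi_0(K)\le C(\eta+K^{-1/2}),\qquad2\le K\le z .
\end{equation}

Next let $a\le C\sqrt K$, and let $\delta$ stand for any quantity of the form $C\kappa^{1/4}K^C$. By \eqref{quasi} and the spectral theorem, $\|JY-\Pi_aJY\|_{H^1}\le\delta$ for unit $Y\in\cH_a$. By \eqref{rho}, $\Pi_aJ$ is an isometry up to an error $\delta$, so $\Pi_a$ has rank at least $m_a$. Moreover, for unit $Y'\in\cH_{a+1}$,
$$\big|\langle B\Pi_aJY,\Pi_{a+1}JY'\rangle-\langle B_0Y,Y'\rangle\big|\le\delta .$$
When $z_a<s<z_{a+1}$, only the pair $\cH_a,\cH_{a+1}$ contributes to $S_0(s)$. All the terms of $S(s)$ are nonnegative, so $S(s)\ge S_0(s)-\delta$ for $s\le K$. (If $s$ is within $\kappa^{1/4}$ of some $z_a$, then $S_0(s)\le\delta$.) Lemma~\ref{trace} now gives $(\Phi-\Phi_0)'\ge-\delta$ on $[0,K]$.

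Choose for $K$ so small a positive power of $1/\kappa$ that $K\delta\le\kappa^{1/5}\le K^{-1/2}$. Then \eqref{excess} gives $\Phi-\Phi_0\le CK^{-1/2}$ on $[0,K]$. Suppose there were an eigenvalue at most $z_d+1$ in addition to the $m_a$ found near each $z_a$. At $s=z_d+2$ we would then have $\Phi-\Phi_0\ge c\,d^{-n-4}$. This is impossible if $\beta$ is small.
\end{proof}

\begin{proofof}{Proposition~\ref{linear}}
We take $\beta$ so small that the powers $d^C$ occurring below are at most $\kappa^{-1/20}$. We write $O_*$ for any quantity that is $O(\eps\kappa^\alpha)$ for some $\alpha>0$.

\medskip\noindent\underline{The component $w$}. The components of $w$ are orthogonal to $1$ and to those of $y$, and $\|y-J\xi\|\le C\sqrt\kappa$. By Lemma~\ref{gap}, $\Pi_0w=0$ and $\|\Pi_1w\|=o(\|w\|)$. Since $z_2-n=n+2$, we get
\begin{equation}\label{w}
(n+2-o(1))\|w\|\le\|(\Delta+n)w\|\le n\sqrt\eps .
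\end{equation}
Thus $\bar\eps\le2\eps$, and in particular $\eps>0$. Write $\Pi_aw=\Pi_aJf_a$ with $f_a$ a vector-valued harmonic of degree $a$, and put $w_0=\sum_{a\le d}f_a$ and $w'=w-Jw_0$. Lemma~\ref{gap} gives
$$\|w_0\|_{H^2}^2\le C\eps,\qquad\|w_0\|_{C^1}^2\le\eps d^C,\qquad\|w'\|_{H^1}^2=O_* .$$

\noindent\underline{The function $\phi$}. We claim that
\begin{equation}\label{phi}
\|\phi\|_{H^1}^2=O_* .
\end{equation}
We have $\nabla\phi=Px$ and $|\Delta\phi|=n|1-\nu\cdot x|\le C\sqrt\psi$. Since $\lambda_2\to n$, it follows that $\|\phi\|^2+\|\Delta\phi\|^2\le C\eps$. For unit $Y\in\cH_a$ with $a\le d$, \eqref{quasi} gives
$$(n-z_a)\langle\phi,JY\rangle=\langle\psi,JY\rangle-\langle\phi,(\Delta+z_a)JY\rangle=O(\eps d^C).$$

For $a=1$ we use the centering instead. Write $x-\nu=\nabla\phi+v$ with $v$ normal. Where $e$ is small, $P_\xi v=O(e)$ and $\xi\cdot v=x\cdot(x-\nu)+O(e)=\phi+O(e)$. So the component of $v$ in $\R^{n+1}$ is $\phi y+O(e)$ there, and this holds trivially elsewhere. Now $\int(x-\nu)\,d\mu=0$ and $\int\nabla\phi\,d\mu=n\int\phi\nu\,d\mu$. Hence $(n+1)\int\phi y\,d\mu=O(\eps)$, and so $\langle\phi,JY\rangle=O(\eps)$ for $a=1$.

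It follows that $\|\Pi_a\phi\|\le\eps d^C+C\kappa^{1/5}\sqrt\eps$ for all $a\le d$. The rest of $\phi$ has squared $H^1$ norm at most $C\eps/d^2$. This proves \eqref{phi}.

\medskip\noindent\underline{The metric}. Set
$$e'=\phi^2+|\nabla\phi|^2+|w'|^2+|\nabla w'|^2+\eps\sqrt\kappa,\qquad e''=e'+\sqrt{e'}\,\chi\,(|w_0|+|\nabla w_0|)\circ\xi .$$
Both have integral $O_*$. Call a point good if $e'$ is below a small fixed constant there. Near a good point $\chi=1$, the map $\xi$ is a local diffeomorphism, and the metric of $M$ is $|y|^2g_0+(d|y|)^2+dw\cdot dw$. Since $|y|^2=1+2\phi-|w|^2$, it equals
\begin{equation}\label{metric}
(1+2\phi)g_0+q+O(e''),\qquad q:=dw_0\cdot dw_0-|w_0|^2g_0 .
\end{equation}
The other points contribute only errors $O(e')$ to the formulas below. Put $\bar\phi=\xi_*(\chi^2\phi\mu)$ and $\bar\psi=\xi_*(\chi^2\psi\mu)$. By \eqref{rho}, $\|q(\rho-\sigma)\|=O_*$. Hence
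\begin{equation}\label{energy}
\int|\nabla Jf|^2d\mu\le\int|\nabla f|^2d(\rho-2\bar\phi)-\int q(\nabla f,\nabla f)\,d\sigma+\int(|\nabla f|^2+f^2)\,d\tau
\end{equation}
with $\|\tau\|=O_*$, while $\int(Jf)^2d\mu=\int f^2d\rho$. The tensors $q/\eps$ are bounded in $W^{1,1}$, and so are precompact in $L^p$.

\medskip\noindent\underline{The measures $\bar\phi$ and $\rho$}. By \eqref{quasi} and \eqref{phi},
\begin{equation}\label{parts}
\int\phi\,\Delta J_2f\,d\mu=\int\Delta f\,d\bar\phi+O_*\|f\|_{C^2}.
\end{equation}
Thus $\int(\Delta+n)f\,d\bar\phi=\int f\,d\bar\psi+O_*\|f\|_{C^2}$. In particular the degree one part of $\bar\psi$ is $O_*$; that of $\bar\phi$ is $O(\eps)$, by the centering argument. Let $\phi_1$ have the same degree one part as $\bar\phi$, and solve $(\Delta+n)\phi_1=\bar\psi$ in all other degrees. Then $[\bar\phi-\phi_1]=O_*$, and $\phi_1/\eps$ is bounded in $W^{1,1}$.

At a good point, $P_\xi\nu=-P_\xi(\nabla\phi+v)$ and $\nabla|y|=\nabla\phi+O(e)$. Hence
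$$P_\xi\Delta\xi=|y|^{-1}\big(-nP_\xi\nu-2\,d\xi(\nabla|y|)\big)=(n-2)\,d\xi(\nabla\phi)+O(e).$$
Insert this and \eqref{metric} into the chain rule for $\Delta(f\circ\xi)$. Then use $\int\Delta J_2f\,d\mu=0$ and \eqref{parts}. The result is
$$\int\Delta f\,d(\rho-n\bar\phi)=\int\langle q,\nabla^2f\rangle\,d\sigma-\int\nabla f\cdot db+O_*\|f\|_{C^2},$$
where $b$ is a vector measure of mass $O(\eps)$. Set
$$\rho_1=n\phi_1+\Delta^{-1}({\rm div\,div}\,q+{\rm div}\,b)+{\rm const},$$
with the constant chosen so that $1+\rho_1$ has the mass of $\rho$. Then $[\rho-1-\rho_1]=O_*$, and the functions $\rho_1/\eps$ are precompact in $L^p$.

On $\cP_{4\ell}$, the measures $\rho-1-\rho_1$ and $\bar\phi-\phi_1$ agree with measures of total variation $O_*$. If $\eps<1/\ell$, this follows from Lemma~\ref{const}(b), because $\log\ell\le C\log(1/\kappa)$. If $\eps\ge1/\ell$, truncate $\phi$ to $[-1,1]$, which changes $\bar\phi$ by $O_*$. Then apply Lemma~\ref{const}(a) to $\rho-1-\rho_1$ and to $\rho+\bar\phi-1-\rho_1-\phi_1$.

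For $f\in\cP_{2\ell}$, both $f^2$ and $|\nabla f|^2$ lie in $\cP_{4\ell}$. So \eqref{energy} gives \eqref{form} with $c_j=(\rho_1,2\phi_1g_0+q)/\eps$.

\medskip\noindent\underline{The limit}. Rotate the target of $w_0$ so that its $i$-th coefficient in a fixed basis of harmonics lies in ${\rm span}(e_1,\dots,e_i)$. Along a subsequence, $c_j$ converges in $L^p$, $\phi_1/\eps\to\phi_\infty$ in $L^p$, $w_0/\sqrt\eps\to w_\infty$ in $H^1$, and $\bar\psi/\eps\to\psi_\infty$ weakly. The mass of $\psi_\infty$ is $n/2$, since $\|\psi\|^2\le C\eps$ and $\mu(\chi\ne1)=O_*$. The first bound in \eqref{wbounds} comes from \eqref{w}.

For the second, let $f\ge0$ and the vector-valued function $u$ be smooth. By \eqref{psi},
$$\frac{2n}\eps\int f\,d\bar\psi\ge\frac2{\sqrt\eps}\int J_2(fu)\cdot(\Delta+n)w\,d\mu-\int f|u|^2d\rho .$$
Integrate by parts and use \eqref{quasi}. The right side tends to
$$\int f\big(2u\cdot(\Delta+n)w_\infty-|u|^2\big)\,d\sigma .$$
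Now let $u$ tend to $(\Delta+n)w_\infty$.
\end{proofof}

\section{Perturbation of the spectrum of the sphere}\label{clusters}

Let $\gamma$ be a uniformly random great circle, with unit speed. From now on $\E$ is the expectation over $\gamma$, and $\langle\cdot\rangle_\gamma$ is the mean along $\gamma$. We use the following Szeg\H o theorem \cite{We,Wi}. If $A$ is a classical self-adjoint pseudodifferential operator of order zero on $\Sn$, then the empirical law of the eigenvalues of its compression to $\cH_a$ converges, as $a\to\infty$, to the law of the mean of its principal symbol along $\gamma$.

\begin{proposition}\label{count}
In the setting of Proposition~\ref{linear}, put $t=\eps_j\ell$ and $\Xi=\frac12\langle\sk_\infty(\dot\gamma,\dot\gamma)\rangle_\gamma$. For every $\eta>0$ and all large $j$,
$$\cN_j(z_\ell)\ge N_{\ell-1}+m_\ell\Big(\E\big\lceil t(\Xi-\eta)\big\rceil-\eta(1+t)\Big).$$
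\end{proposition}

\begin{proof}
By the min--max principle, it suffices to bound from below the negative index of the right side of \eqref{form}. Let $D$ act on $\cH_a$ as $a-\ell$. As $z_a-z_\ell=(a-\ell)(a+\ell+n-1)$, we substitute $f=(D+2\ell+n-1)^{-1/2}g$. The form becomes
$$D+tA[c_j]+E\qquad\hbox{on }\cP_{2\ell},$$
where $A[c]$ represents $\mathcal A_c/\ell$ and $E\ge0$ represents the term containing $\tau_j$. Put $G=|D|+t$, $\bar m=(1+t)m_\ell$ and $\kappa=\eps_j+1/\ell$.

\medskip\noindent\underline{Rough terms}. By the addition theorem,
\begin{equation}\label{E}
\tr(G^{-1}E)\le C\ell\|\tau_j\|\sum_{a\le2\ell}\frac{m_a}{|a-\ell|+t}\le C\kappa^\alpha\log(1/\kappa)\,\bar m=o(\bar m).
\end{equation}
For a function $F\ge0$, the Lieb--Thirring trace inequality gives
$$\tr(G^{-1/2}FG^{-1/2})^p\le\tr(G^{-p}F^p)\le Ct^{-p}\|F\|_p^p\,\bar m .$$
Also $|\nabla f|^2=\sum(L_if)^2$, where the rotation fields $L_i$ commute with $D$ and have norm $O(\ell)$ on $\cP_{2\ell}$. It follows that, for every pair $c$ and every $\eta>0$,
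\begin{equation}\label{rank}
tA[c]\le\eta G\quad\hbox{on a subspace of codimension at most }C(\|c\|_p/\eta)^p\,\bar m .
\end{equation}

\noindent\underline{Averaging}. Fix a small $\eta$. Choose $\delta\le\eta$ with $C(2\delta/\eta)^p\le\eta$, and a pair $c'=(\rho',\sk')$ with polynomial coefficients such that $\|c'-c_\infty\|_p\le\delta$.

For a fixed polynomial pair $c$, the operator $A[c]$ is uniformly bounded and changes the degree by a bounded amount. Multiply it on both sides by a smooth cutoff in $D/\ell$, supported in $(-1/2,1/2)$ and equal to $1$ near $0$. This changes $tA[c]$ by a form bounded by $O(\eps_j)G$. We make this change for polynomial pairs from now on. The resulting operators are bounded in the pseudodifferential class of order zero, and are localized at frequency comparable to $\ell$. By Egorov's theorem the same is true of the finitely many nonzero components
$$A_i=\frac1{2\pi}\int_0^{2\pi}e^{-\sqrt{-1}\,is}\,e^{\sqrt{-1}\,sD}A[c']\,e^{-\sqrt{-1}\,sD}\,ds,\qquad[D,A_i]=iA_i .$$
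The commutator of any two such operators has norm $O(1/\ell)$.

The operator $Y=\sum_{i\ne0}A_i/i$ is skew-adjoint, and $[D,Y]=A[c']-A_0$. Let $U=e^{-tY}$. For any fixed polynomial pair $c''$, Taylor's formula gives
\begin{equation}\label{normal}
U^*(D+tA[c''])U=D+tA_0+tA[c''-c']+O(t^2/\ell).
\end{equation}
Note that $t^2/\ell=\eps_jt$. Also $U^*DU=D+O(t)$. By operator monotonicity of the square root, $U^*GU\le C'G$, where $C'$ depends only on $c'$.

Now choose $c''$ within $\delta$ of $c_\infty$. By \eqref{E} and \eqref{rank}, we can take it so close that, for large $j$, we have $tA[c_j-c'']+E\le(\eta/C')G$ in codimension $\eta\bar m$. Apply \eqref{rank} to $c''-c'$ in \eqref{normal}. On a subspace of codimension at most $2\eta\bar m$, our form conjugated by $U$ is then bounded above by
$$D+tA_0+3\eta G .$$

\noindent\underline{Counting}. This last operator preserves each $\cH_a$. Let $\varphi$ be the inverse of $u\mapsto u+3\eta|u|+3\eta$. An eigenvalue $-s$ of $A_0$ on $\cH_{\ell+i}$ gives a negative direction exactly when $i<t\varphi(s)$. Since $A_0$ is bounded, the sign is in doubt only for $|i|=O(t)=o(\ell)$. For these $i$ we have $m_{\ell+i}/m_\ell\to1$, and the empirical law of $s$ tends uniformly to that of $\frac12\langle\sk'(\dot\gamma,\dot\gamma)\rangle_\gamma$. Here $\rho'$ does not contribute, because the symbol multiplying it tends to zero.

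Put $\Xi'=\varphi\big(\frac12\langle\sk'(\dot\gamma,\dot\gamma)\rangle_\gamma\big)-\eta$. For large $j$, the index is at least
$$N_{\ell-1}+m_\ell\Big(\sum_{i\ge0}\mathbb P(i<t\Xi')-\sum_{i<0}\mathbb P(i\ge t\Xi')\Big)-3\eta\bar m .$$
The expression in parentheses is $\E\lceil t\Xi'\rceil$. Finally $\E|\Xi'-\Xi|\le C\eta$, with $C$ independent of $\eta$, and
$$\lceil t\Xi'\rceil\ge\lceil t(\Xi-\sqrt\eta)\rceil-(1+t|\Xi'-\Xi|)\,\mathbf 1_{\{|\Xi'-\Xi|>\sqrt\eta\}} .$$
The last term has mean at most $C\sqrt\eta\,(1+t)$. As $\eta$ was arbitrary, the proposition follows.
\end{proof}

\section{Great circles and the proof of the main theorem}\label{end}

The operator $\Delta+n$ is invertible on even distributions on $\Sn$. So there is an even integrable function $K_\gamma$ such that
\begin{equation}\label{kernel}
\langle f\rangle_\gamma=\int K_\gamma\,(\Delta+n)f\,d\sigma
\end{equation}
for every smooth $f$. Its mean is $1/n$.

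By symmetry, $K_\gamma(\xi)$ depends only on the squared length $s$ of the projection of $\xi$ onto the plane of $\gamma$. Off $\gamma$ it is smooth and solves
$$4s(1-s)K''+(4-2(n+1)s)K'+nK=0 .$$
It is therefore a multiple of ${}_2F_1(-\frac12,\frac n2;1;s)$. As $s$ has the law ${\rm Beta}(1,\frac{n-1}2)$, the mean of this function is ${}_2F_1(-\frac12,\frac n2;\frac{n+1}2;1)=b_n$. Hence
\begin{equation}\label{Kmax}
K_\gamma=\frac1{nb_n}\,{}_2F_1\Big(-\frac12,\frac n2;1;s\Big)\le\frac1{nb_n},
\end{equation}
because all coefficients of the series after the first are negative. For $n=2$, $K_\gamma=\sqrt{1-s}$ is positive off $\gamma$. For $n\ge3$ the series diverges at $s=1$, so $K_\gamma\to-\infty$ near $\gamma$. This is the source of the difference between the two cases.

\begin{proofof}{Theorem~\ref{main}}
(I) Round spheres give equality. If the rest of the statement fails, there are $\ell_j\to\infty$ and normalized submanifolds $M_j$, not round spheres, with
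\begin{equation}\label{contra}
\cN_j(z_\ell)<N_{\ell-1}+\theta m_\ell .
\end{equation}
Propositions~\ref{linear} and \ref{count} apply. By approximation, \eqref{kernel} holds for $\phi_\infty$ and $w_\infty$ for a.e. $\gamma$. Wirtinger's inequality on $\gamma$ gives
$$2\Xi\ge Z:=2\int K_\gamma\,d\psi_\infty-|\langle w_\infty\rangle_\gamma|^2 .$$

\noindent\underline{The case $n=2$}. Put $u=(\Delta+2)w_\infty$, which has mean zero. By the Cauchy--Schwarz inequality and \eqref{wbounds},
$$|\langle w_\infty\rangle_\gamma|^2=\Big|\int K_\gamma u\,d\sigma\Big|^2\le\frac12\int K_\gamma|u|^2d\sigma\le2\int K_\gamma\,d\psi_\infty .$$
The first inequality is strict unless $u=0$. If $u=0$, the second is strict for a.e. $\gamma$, since $\psi_\infty\ne0$. So $\Xi>0$ almost surely.

Pass to a subsequence along which $t$ either tends to infinity or stays bounded. In the first case take $\eta<\E\Xi/2$; the factor multiplying $m_\ell$ in Proposition~\ref{count} then tends to infinity. In the second case take $\eta$ so small that $t\eta<1$. That factor is then at least $\mathbb P(\Xi>\eta)-\eta(1+t)$, which exceeds $\theta$ for small $\eta$. Either way \eqref{contra} is contradicted.

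\medskip\noindent\underline{The case $n\ge3$}. By the Funk--Hecke formula, the form $\E\langle f\rangle_\gamma^2$ vanishes on odd harmonics, and on $\cH_{2i}$ it has the eigenvalue
$$\frac{(\frac{n-1}2)_i\,(\frac12)_i}{(\frac n2)_i\,i!},$$
the mean on a circle of the normalized zonal function. This is at most $1/2$ for $i\ge1$. By \eqref{wbounds} and \eqref{Kmax},
$$Z\le\frac1{b_n},\qquad\E Z\ge1-\frac{n^2}{2(n+2)^2}=\frac{\theta_n}{b_n}.$$
For $b>0$ and $u\le b$ one has $\lceil u\rceil\ge u/\min(1,b)$. Apply this with $u=t(Z/2-\eta)$ and $b=t/(2b_n)$. For small $\eta$ we get
$$\E\lceil t(\Xi-\eta)\rceil-\eta(1+t)\ge\max(t,2b_n)\Big(\frac{\theta_n}{2b_n}-C\eta\Big)>\theta .$$
This again contradicts \eqref{contra}, and (I) is proved.

\medskip
(II) Let $n\ge3$. Since $K_\gamma$ takes negative values, there is a smooth even function $\psi>0$ with $\int K_\gamma\psi\,d\sigma<0$ for a nonempty open set of great circles. Let $\phi$ be the even solution of $(\Delta+n)\phi=\psi$. For small $\eps>0$, the hypersurface $\xi\mapsto(1+\eps\phi(\xi))\xi$ has $|h|=n-\eps\psi+O(\eps^2)<n$, and its metric is $(1+2\eps\phi)g_0+O(\eps^2)$.

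The derivatives at $\eps=0$ of the eigenvalues issuing from $z_\ell$ are the eigenvalues of the form
$$\int\phi\,\big((n-2)|\nabla f|^2-nz_\ell f^2\big)\,d\sigma,\qquad f\in\cH_\ell .$$
By the Szeg\H o theorem, their quotients by $z_\ell$ are asymptotically distributed like $-2\langle\phi\rangle_\gamma$. This is positive with positive probability. So for large $\ell$ a fixed proportion of the derivatives are positive. Taking $\eps$ small in terms of $\ell$ proves (II).
\end{proofof}

\section{Submanifolds of spheres and projective spaces}

The constant $\ell_0$ does not depend on the codimension, so Theorem~\ref{main} can be combined with the standard embeddings used in \cite[Section~3]{EHI}. Let $\overline M$ be a unit sphere, or a projective space over $\mathbb F=\R$, $\mathbb C$ or the quaternions, with the metric chosen there. Put $c(n)=n^2$ in the first case and $c(n)=2n(n+\dim_\R\mathbb F)$ in the second.

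\begin{corollary}
Let $\ell$ and $k$ be as in Theorem~\ref{main}(I). If $M$ is isometrically immersed in $\overline M$ with mean curvature $h$, then
$$\lambda_k\le\frac{\ell(\ell+n-1)}{n^2}\big(\|h\|_\infty^2+c(n)\big).$$
In particular, a closed minimal submanifold of a unit sphere satisfies $\lambda_k\le\lambda_k(\Sn)$ for these $k$, with equality only for great spheres.
\end{corollary}

\begin{proof}
By \cite[Section~3]{EHI}, composing with the standard embedding of $\overline M$ gives a Euclidean immersion whose squared mean curvature is at most $|h|^2+c(n)$. Apply Theorem~\ref{main}(I).
\end{proof}

\end{document}
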